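\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Matchmaking with partial information: a three-quarters law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the best result a matchmaker can obtain in the random Marriage Problem when players have partial information. Each man--woman pair is acquainted with probability $p$, and the matchmaker must propose a matching that no acquainted pair wishes to desert. For $p=1$ the optimal average rank is known to be asymptotic to $\sqrt N$. We prove that it is smaller for every $p<1$, by a fraction of exact order $(1-p)^{3/4}$. We then show that, for $p$ close to $1$, this gain comes from rearranging a fraction of order $(1-p)^{1/2}$ of the couples of a stable matching. Finally, we show that the exponent $3/4$ also governs, up to a logarithm, the trade-off between average rank and number of blocking pairs.
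\end{abstract}

\section{The matchmaker as a market institution}

A matchmaker who collects the preference lists of $N$ men and $N$ women can compute the matching that is best for the community, but he cannot impose it. Two clients who prefer each other to their assigned partners will leave together, provided that they know each other. An employment agency or a trading platform faces the same constraint. What an intermediary can achieve therefore depends on how much his clients know.

Laureti and Zhang \cite{LZ}, following \cite{Z}, compared self-searching with matchmaking as a function of the fraction $\alpha$ of the other side that each player knows. For their First Choice search they estimated an average rank of about $\frac{3\pi}{8}\sqrt{N/\alpha}$. Their matchmaker proposes the global optimum and suffers the resulting desertions. In simulations with $N=128$ he loses his advantage above $\alpha\approx0.72$. They left open what a more careful matchmaker could do, noting that repairing some desertions may set off others. Later physics work is reviewed in \cite{F}.

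Here we consider the best proposal that causes no desertion at all. Such matchings are called \emph{socially stable} by Askalidis et al.\ \cite{A}; see also \cite{AV}. That literature, like the work on trade-offs between stability and welfare \cite{CSS}, is mainly about algorithms and worst-case instances. For random preferences the closest results are Pittel's law of hyperbola for stable matchings \cite{P92} and the work of Ashlagi, Braverman and Zhao \cite{ABZ}, which extends such laws to approximately stable matchings. To our knowledge, neither the order of the matchmaker's gain nor its positivity for all levels of partial information was known. We establish both. Our question is similar in spirit to the scaling exponents for near-optimal solutions of Aldous and Percus \cite{AP}.

\section{Average satisfaction in three matching states}

The $2N$ preference lists are independent and uniformly random. Let $h(m,w)$ be the rank of woman $w$ for man $m$, and $f(w,m)$ the rank of $m$ for $w$. All matchings are perfect. The energy per person of a matching $M$ is
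\[
\epsilon(M)=\frac1{2N}\sum_{(m,w)\in M}\bigl(h(m,w)+f(w,m)\bigr).
\]
A pair \emph{blocks} $M$ if its two members prefer each other to their partners in $M$. A matching with no blocking pair is \emph{stable} \cite{GS}.

We write ``whp'' for ``with probability tending to $1$ as $N\to\infty$'', all other parameters being fixed. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{Ground State}

The Ground State minimizes $\epsilon$ without constraints. The replica calculation of Om\'ero et al.\ \cite{O} gives $\epsilon^{GS}\approx0.81\sqrt N$. We quote this value only for comparison.

\subsection{Optimal Stable State}

The Optimal Stable State minimizes $\epsilon$ among stable matchings. Its energy is $(1+o(1))\sqrt N$ whp \cite{P92}. We use the following results of Pittel \cite{P89,P92}.
\begin{itemize}
\item[(P1)] The number $Z$ of stable matchings satisfies $\E Z=O(N\log N)$.
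\item[(P2)] Whp the men's total rank in the man-optimal stable matching is $(1+o(1))N\log N$, and symmetrically for women.
\item[(P3)] Whp the product of the men's and the women's total ranks is $(1+o(1))N^3$, uniformly over all stable matchings. This is the law of hyperbola.
\end{itemize}

\subsection{Matchmaker State}

Let each man--woman pair be \emph{acquainted} with probability $p$, independently of the other pairs and of the lists. The remaining pairs are \emph{strangers}, and we put
\[
\delta=1-p .
\]
A matching is \emph{socially stable} if all its blocking pairs are strangers. Its couples may be strangers, since the matchmaker introduces them. He knows the lists and the acquaintances, and proposes a socially stable matching of minimal energy $\epsilon^{MM}$. For $p=0$ this is the Ground State, and for $p=1$ it is the Optimal Stable State.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for every $p\in[0,1)$, whp
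\[
1-C(1-p)^{3/4}\ \le\ \frac{\epsilon^{MM}}{\sqrt N}\ \le\ 1-c(1-p)^{3/4}.
\]
\end{theorem}

\begin{theorem}\label{struct}
There is $\delta_0>0$ such that, for $0<\delta\le\delta_0$, the following hold whp.
\begin{itemize}
\item[(a)] Every socially stable matching of energy at most $1.4\sqrt N$ differs from some stable matching in at most $C\sqrt\delta\,N$ couples. The product of its two total ranks is within $C\delta^{3/4}N^3$ of $N^3$.
\item[(b)] Every optimal proposal differs in at least $c\sqrt\delta\,N$ couples from every stable matching of energy at most $4\sqrt N$.
\end{itemize}
\end{theorem}

The following picture, which is not part of the proof, explains the exponent. The strangers give the matchmaker about $e^{\delta N}$ options, and two typical options differ in about $\sqrt\delta N$ couples. In units of $\sqrt N$, their total ranks then differ like sums of $\sqrt\delta N$ independent terms. The best option should therefore gain about $(\delta N\cdot\sqrt\delta N)^{1/2}=\delta^{3/4}N$.

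Section~\ref{complete} collects facts about stable matchings. Section~\ref{partial} bounds the gain from above and Section~\ref{mm} bounds it from below. In those two sections $0<\delta\le\delta_0$, where $\delta_0\le1/20$ is a small absolute constant, decreased finitely many times. Larger $\delta$ is treated at the end of Section~\ref{mm}.

\section{Stable matchings with complete information}\label{complete}

We generate the lists from independent scores $x_{mw}$ and $y_{mw}$, uniform on $[0,\sqrt N]$. Man $m$ prefers small $x_{mw}$ and woman $w$ prefers small $y_{mw}$. For a matching $M$, let $u_m$ and $v_w$ be the scores that $m$ and $w$ give to their partners, and put
\[
X=X(M)=\frac1N\sum_m u_m,\qquad Y=Y(M)=\frac1N\sum_w v_w .
\]
Primed letters refer to a second matching $M'$. Given $x_{mw}$, the variable $h(m,w)-1$ is binomial. Bernstein's inequality shows that whp, for all pairs,
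\begin{equation}\label{rank}
\bigl|h(m,w)/\sqrt N-x_{mw}\bigr|\le N^{-1/8}(1+x_{mw}),
\end{equation}
and likewise for $f$ and $y$. Hence $\epsilon(M)/\sqrt N=\frac12(X+Y)+o(1+X+Y)$, uniformly in $M$.

Our first moment bounds follow Knuth's method \cite{K}. We fix the scores on the couples of the matchings involved, after which the other pairs are independent. Each couple carries two scores, and so contributes a density $1/N$. The set of $n$ nonnegative numbers with sum at most $t$ has volume $t^n/n!$. To use this formula we round each average up to a positive multiple of $1/N$. A \emph{cell} is a choice of the rounded averages and of the integer counts involved. There are polynomially many cells. Since averages are at most $\sqrt N$, rounding changes $N$ times a product of two of them by $O(\sqrt N)$.

The next lemma is essentially due to Pittel \cite{P92}. We derive the form we need from (P1)--(P3).

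\begin{lemma}\label{stable}
Fix $K>1$. Whp the following hold, with uniform error terms.
\begin{itemize}
\item[(a)] A stable matching has $XY=1+o(1)$ if $X,Y\le K$, or if one of $X,Y$ lies in $[1/K,K]$.
\item[(b)] For every $s\in[1/K,K]$, some stable matching has $X=s+o(1)$ and $Y=1/s+o(1)$.
\item[(c)] In every stable matching with $Y\ge1/2$, every man $m$ has $u_m\le\log^2N$, and the number $d_m=\#\{w:y_{mw}\le v_w\}$ lies between $Y\sqrt N/2$ and $2Y\sqrt N$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (P3) and \eqref{rank}.

(b) The man-optimal and woman-optimal matchings are joined by a chain of stable matchings whose steps $M\to M'$ are rotations \cite{GI}. A rotation is a cyclic exchange among $k$ couples. Each man involved moves down to the first woman after his wife who prefers him to her husband in $M$. Consequently no pair outside $M\cup M'$ has both $x_{mw}<u'_m$ and $y_{mw}<v_w$. Given the scores on $M\cup M'$, this has probability at most $\exp(-NX'Y+2\sqrt NX')$.

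Put $A=X'-X$ and $B=Y-Y'$. There are at most $N!^2/(N-k)!$ choices of $M$ and of the exchange. We integrate over the $u_m$, the $v'_w$ and the $2k$ nonzero differences. Apart from the probability just bounded, a cell contributes at most
\begin{align*}
&\frac{N!^2}{(N-k)!}\,N^{-N-k}\,\frac{(NX)^N(NY')^N}{N!^2}\,\frac{(NA)^k(NB)^k}{k!^2}\\
&\qquad=\frac{(NXY')^{N-k}}{(N-k)!}\,\frac{(NAY')^k}{k!}\,\frac{(NXB)^k}{k!}\ \le\ e^{N(X'Y-AB)} .
\end{align*}
So the expected number of rotations in a cell is at most
\[
\exp\bigl(-NAB+2\sqrt N(X+A)+O(\sqrt N)\bigr).
\]
Fix $0<\eta<1/(2K)$. Suppose that a step has $X\le s-\eta$ and $X'\ge s+\eta$ for some $s\in[1/K,K]$. Then $X\le K$ and $A\ge2\eta$, while (P3) and \eqref{rank} give $B\ge\eta/K^2$. By the last bound, whp there is no such step. By (P2) and (P3), the chain starts with $X=o(1)$ and ends with $X\to\infty$. It therefore passes within $\eta$ of every $s\in[1/K,K]$. Let $\eta\to0$ slowly and apply (a).

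(c) Fix $M$. Condition on its being stable and on the $v_w$, with $Y\ge1/2$. Then $u_m$ has density proportional to
\[
g(u)=\prod_{w\ne M(m)}(1-uv_w/N),\qquad 0\le u\le\sqrt N .
\]
Since $g(u+t)\le g(u)g(t)$, we get $\Prob(u_m>t)\le g(t)\le e^{-t(Y-N^{-1/2})}$.

Now condition also on the $u_m$, all at most $\log^2N$. The events $y_{mw}\le v_w$, for $w\neq M(m)$, are independent with probabilities
\[
\frac{v_w}{\sqrt N}\cdot\frac{1-u_m/\sqrt N}{1-u_mv_w/N}=(1+o(1))\frac{v_w}{\sqrt N}.
\]
Chernoff's bound therefore applies to $d_m$. Altogether (c) fails for $M$ with conditional probability at most $N^{-10}$. Sum over $M$ and use (P1).
\end{proof}

\section{Partial information}\label{partial}

\subsection{One matching}

\begin{lemma}\label{one}
Whp the following hold.
\begin{itemize}
\item[(a)] No matching has both $X\le1/9$ and $Y\le3$.
\item[(b)] Every socially stable matching with $Y\ge1/2$ has $X\le10$ and at most $4\delta N$ blocking pairs.
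\end{itemize}
\end{lemma}

\begin{proof}
The expected number of matchings with $X\le\xi$ and $Y\le\zeta$ is at most
\[
N!\,N^{-N}\,\frac{(N\xi)^N(N\zeta)^N}{N!^2}\le(e\xi\zeta)^N .
\]
This proves (a).

For (b), give a socially stable matching with $\beta$ blocking pairs the weight $2^\beta$, and give other matchings weight $0$. Each pair outside $M$ contributes a factor $1-(1-2\delta)u_mv_w/N$ to the expected weight. The sum of $u_mv_w/N$ over all pairs is $NXY$. The couples of $M$ account for at most $\sqrt NX\le2\sqrt NXY$ of this sum. So a cell with $XY=s$ has expected weight at most
\[
\exp\Bigl(N\bigl[1+\log s-(1-2\delta)s\bigr]+O\bigl(\sqrt N(1+s)\bigr)\Bigr).
\]
For $s\ge5$ the bracket is at most $-0.3s$, which excludes $X>10$. For all $s$ it is at most $-\log(1-2\delta)\le2.2\delta$. Since $4\log2>2.2$, Markov's inequality bounds the number of blocking pairs.
\end{proof}

Counting single matchings in this way only bounds the gain by $C\sqrt\delta$. To reach $\delta^{3/4}$ we compare two matchings in the same instance.

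\subsection{Two matchings}

Let $M$ and $M'$ differ in $k=\rho N$ couples. Define
\begin{gather*}
X_0=\frac1N\sum_m\min(u_m,u_m'),\qquad A=X-X_0,\qquad A'=X'-X_0,\\
Y_0=\frac1N\sum_w\min(v_w,v_w'),\qquad B=Y-Y_0,\qquad B'=Y'-Y_0,
\end{gather*}
and round these six numbers as in Section~\ref{complete}. We sort the couples of $M\cup M'$ into nine types and attach a number $\mu_j$ to each type.
\[
\begin{array}{c|c|c|c|c}
\text{type }j&\text{couple lies in}&\text{man prefers}&\text{woman prefers}&\mu_j\\\hline
0&M\cap M'& & &X_0Y_0\\\hline
1&M\setminus M'&M'&M&AY_0\\
2&M\setminus M'&M&M'&X_0B\\
3&M\setminus M'&M'&M'&AB\\
4&M\setminus M'&M&M&\delta X_0Y_0\\\hline
1'&M'\setminus M&M&M'&A'Y_0\\
2'&M'\setminus M&M'&M&X_0B'\\
3'&M'\setminus M&M&M&A'B'\\
4'&M'\setminus M&M'&M'&\delta X_0Y_0
\end{array}
\]
Let $n_j=\nu_jN$ be the number of couples of type $j$. Also let $n_*=\nu_*N$ be the number of stranger couples of types $1,2,3$, and put $\mu_*=\delta(\nu_1+\nu_2+\nu_3)$.

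Suppose that $a$ men and $\ell$ women prefer $M'$, while $a'$ men and $\ell'$ women prefer $M$. Counting them once along $M$ and once along $M'$ gives
\begin{equation}\label{counts}
\begin{aligned}
a&=n_1+n_3=n_{2'}+n_{4'},&\qquad a'&=n_2+n_4=n_{1'}+n_{3'},\\
\ell&=n_2+n_3=n_{1'}+n_{4'},&\qquad \ell'&=n_1+n_4=n_{2'}+n_{3'}.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{balance}
n_3+n_{3'}=n_4+n_{4'},\qquad n_1-n_{2'}=n_2-n_{1'}=n_{3'}-n_4 .
\end{equation}

Integrals for the joint stability of two matchings were developed in \cite{P92,LP}. The point of the next proof is that, at exponential scale, the count splits into Poisson probabilities. Let
\[
I(\nu;\mu)=\nu\log(\nu/\mu)-\nu+\mu .
\]
The inequality $\log z\le z-1$, applied to $z=\sqrt{\mu/\nu}$, gives $I(\nu;\mu)\ge(\sqrt\nu-\sqrt\mu)^2$.

\begin{lemma}\label{two}
For large $N$, the following holds with probability at least $1-e^{-2\delta N}$. Every pair of socially stable matchings with $X,Y,X',Y'\le10$ satisfies $I(\nu_j;\mu_j)\le400\delta$ for all ten indices $j$.
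\end{lemma}

\begin{proof}
Fix a cell. In this proof $\prod_j$ and $\sum_j$ run over the nine types.

\emph{Choices.} We choose which players keep their partner and which prefer each matching. Then we choose the common couples, and finally the rest of $M$ and of $M'$. The number of ways is at most
\[
\frac{N!}{n_0!\,a!\,a'!}\cdot\frac{N!}{n_0!\,\ell!\,\ell'!}\cdot n_0!\cdot
\frac{a!\,a'!\,\ell!\,\ell'!}{n_1!\,n_2!\,n_3!\,n_4!}\cdot
\frac{a!\,a'!\,\ell!\,\ell'!}{n_{1'}!\,n_{2'}!\,n_{3'}!\,n_{4'}!}.
\]

\emph{Scores on $M\cup M'$.} As variables we take each player's smaller score and, for players who change partner, the absolute difference of their two scores. These variables fall in the cell with probability at most
\[
N^{-N-k}\,\frac{(NX_0)^N}{N!}\frac{(NA)^a}{a!}\frac{(NA')^{a'}}{a'!}\,
\frac{(NY_0)^N}{N!}\frac{(NB)^{\ell}}{\ell!}\frac{(NB')^{\ell'}}{\ell'!}.
\]

\emph{Acquaintance on $M\cup M'$.} A couple of type $4$ blocks $M'$, and a couple of type $4'$ blocks $M$. These couples must be strangers, which gives a factor $\delta^{n_4+n_{4'}}$. By \eqref{counts}, the product of the three factors obtained so far is exactly
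\[
\prod_j\frac{(N\mu_j)^{n_j}}{n_j!}\ \le\ \exp\Bigl(N\sum_j\mu_j-N\sum_jI(\nu_j;\mu_j)\Bigr),
\]
where the inequality uses $n!\ge(n/e)^n$. The other couples of $M\cup M'$ block neither matching, so their acquaintance is unconstrained. Thus $n_*$ is binomial with mean $N\mu_*$. By Chernoff's bound, it takes its prescribed value with probability at most $e^{-NI(\nu_*;\mu_*)}$.

\emph{Other pairs.} A pair outside $M\cup M'$ blocks $M$ or $M'$ with probability
\[
\frac1N\bigl(u_mv_w+u_m'v_w'-\min(u_m,u_m')\min(v_w,v_w')\bigr).
\]
The sum of this expression over all pairs is $ND$, where $D=XY+X'Y'-X_0Y_0$. The couples of $M\cup M'$ account for $O(\sqrt N)$ of this sum. So the probability that no acquainted pair outside $M\cup M'$ blocks is at most $\exp(-pND+O(\sqrt N))$.

Finally, $\sum_j\mu_j=D+2\delta X_0Y_0$ and $D+2X_0Y_0\le300$, up to rounding. The expected number of pairs in the cell is therefore at most
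\[
\exp\Bigl(300\delta N+O(\sqrt N)-N\sum_jI(\nu_j;\mu_j)-NI(\nu_*;\mu_*)\Bigr).
\]
Sum over the cells in which some $I$ exceeds $400\delta$.
\end{proof}

\begin{lemma}\label{cons}
There is an absolute constant $\theta>0$ such that, on the event of Lemma~\ref{two} and for large $N$, every pair considered there satisfies the following.
\begin{itemize}
\item[(a)] $|X'Y'-XY|\le C(\sqrt{\delta\rho}+\delta)$.
\item[(b)] If $|X-X'|\le\delta$, then $\rho\le C\sqrt\delta$.
\item[(c)] If $X_0Y_0\le0.7$, then $\rho\ge1/4$.
\item[(d)] If $\rho\le\theta\sqrt\delta$, then $M\setminus M'$ contains fewer than $\delta N/64$ stranger couples.
\end{itemize}
\end{lemma}

\begin{proof}
For every $j$ we have $|\sqrt{\nu_j}-\sqrt{\mu_j}|\le20\sqrt\delta$. Since $\nu_0=1-\rho$, this gives (c). It also gives $\nu_4,\nu_{4'}\le C\delta$. By \eqref{balance}, the numbers $\nu_3$, $\nu_{3'}$, $|\nu_1-\nu_{2'}|$ and $|\nu_2-\nu_{1'}|$ are then at most $C\delta$. Consequently
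\begin{equation}\label{close}
\mu_3,\mu_{3'}\le C\delta,\qquad
|\sqrt{\mu_1}-\sqrt{\mu_{2'}}|\le C\sqrt\delta,\qquad
|\sqrt{\mu_2}-\sqrt{\mu_{1'}}|\le C\sqrt\delta .
\end{equation}
Moreover,
\begin{equation}\label{size}
\sqrt{\mu_j}\le\sqrt\rho+20\sqrt\delta\qquad(j=1,2,1',2').
\end{equation}

(a) Up to rounding, $X'Y'-XY=(\mu_{2'}-\mu_1)+(\mu_{1'}-\mu_2)+\mu_{3'}-\mu_3$. Factor each of the first two differences as a difference of squares, and apply \eqref{close} and \eqref{size}.

(b) Here $|\mu_1-\mu_{1'}|=Y_0|A-A'|\le C\delta$. Together with \eqref{close}, this puts $\sqrt{\mu_1}$ and $\sqrt{\mu_2}$ within $C\sqrt\delta$ of each other. But $\mu_1\mu_2=\mu_0\mu_3\le C\delta$, so both $\mu_1$ and $\mu_2$ are at most $C\sqrt\delta$. Hence $\rho=\nu_1+\nu_2+\nu_3+\nu_4\le C\sqrt\delta$.

(d) Choose $\theta$ so small that $\frac1{200}\bigl(\log\frac1{3600\theta^2}-1\bigr)>400$, and then take $\delta_0$ small in terms of $\theta$. We have $\mu_0\ge1/2$, and \eqref{size} gives $\mu_j\le3\theta\sqrt\delta$ for $j=1,2,1',2'$. So the three numbers
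\[
\mu_3=\mu_1\mu_2/\mu_0,\qquad \mu_{3'}=\mu_{1'}\mu_{2'}/\mu_0,\qquad \mu_*\le\delta\rho
\]
are all at most $18\theta^2\delta$. If $\mu\le18\theta^2\delta$ and $\nu\ge\delta/200$, then $I(\nu;\mu)>400\delta$. Hence $\nu_3,\nu_{3'},\nu_*<\delta/200$. By \eqref{balance}, the number of stranger couples in $M\setminus M'$ is
\[
n_*+n_4\le n_*+n_3+n_{3'}<\delta N/64.\qedhere
\]
\end{proof}

\subsection{The limit of the gain}\label{limit}

Assume the conclusions of Lemmas \ref{stable}(b), \ref{one}(a) and \ref{two}, with $K=9$ in the first. Let $M'$ be socially stable with $X'+Y'\le3$. Then $X'\ge1/9$, so there is a stable matching $M$ with $X=X'+o(1)$ and $Y=1/X'+o(1)\le10$. Stable matchings are socially stable, so Lemma~\ref{cons}(b) and then Lemma~\ref{cons}(a) give
\begin{equation}\label{hyp}
\rho\le C\sqrt\delta,\qquad |X'Y'-1|\le C\delta^{3/4}.
\end{equation}
With \eqref{rank}, this proves Theorem~\ref{struct}(a). Since $\frac12(X'+Y')\ge\sqrt{X'Y'}$, it also proves the left inequality of Theorem~\ref{main} for $\delta\le\delta_0$.

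\section{Matchmaker}\label{mm}

We now show that a gain of this order is available. We produce exponentially many socially stable matchings that are far apart, and we recognize them without looking at the sizes of the men's scores. The randomness left in those sizes then makes one of them unusually good.

\subsection{Hiding strangers}\label{hide}

Let $T$ be a set of stranger pairs, which we call \emph{hidden}. All other pairs are \emph{shown}. A matching is \emph{$T$-stable} if all its couples are shown and all its blocking pairs are hidden. Such a matching is socially stable.

Let $S$ contain each stranger pair independently with probability $1/2$, and put $q=1-\delta/2$. Define
\[
\tilde x_{mw}=\begin{cases}q\,x_{mw},&(m,w)\notin S,\\ q\sqrt N+(1-q)\,x_{mw},&(m,w)\in S.\end{cases}
\]
The scores $(\tilde x,y)$ are again independent and uniform on $[0,\sqrt N]$. So (P1)--(P3) and Lemma~\ref{stable} apply to the instance $J_S$ that they define, in which hidden women are moved to the bottom of the men's lists. A matching is $S$-stable exactly when it is stable in $J_S$ and has no hidden couple. In that case its men's average in $J_S$ is $\tilde X=qX$. By (P1),
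\begin{equation}\label{mass}
\sum_{M}\Prob(M\text{ is $S$-stable})=O(N\log N).
\end{equation}

Fix a reference matching $M_*$. Put
\[
W_m=\{w:y_{mw}\le v_w(M_*)\},\qquad d_m=|W_m| .
\]
Let $\cF=\cF(M_*)$ be the $\sigma$-field generated by all the women's scores $y$, the acquaintances, and the \emph{order} in which each man $m$ ranks the women of $W_m$. Let $\cA$ be the set of matchings $M$ with $v_w(M)\le v_w(M_*)$ for all $w$.

If $(m,w)$ is a couple or a blocking pair of some $M\in\cA$, then $w\in W_m$. So $\cF$ determines $\cA$ and, for each $M\in\cA$, the value $Y(M)$ and the set of blocking pairs. In particular it determines whether $M$ is $T$-stable, for every $T$.

Call $M_*$ \emph{regular} if $\sqrt N/2\le d_m\le5\sqrt N$ for all $m$. In that case $\gamma_m=\sqrt N/d_m$ lies in $[1/5,2]$. For $M\in\cA$, let $i_m(M)$ be the position of $M(m)$ in the order of $m$ on $W_m$, and put
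\[
\bar X(M)=\frac1N\sum_m\gamma_m\,i_m(M).
\]
This number is also determined by $\cF$.

\subsection{The remaining randomness}

We use two standard inequalities.

The first is Talagrand's Sudakov minoration for random signs \cite{T}, in the form stated in \cite[Section 2]{BL}. Let $t_1,\dots,t_n$ be vectors with $\|t_i-t_j\|_2\ge r$ for $i\ne j$ and $\|t_i\|_\infty\le\kappa$. If $\sigma$ is a vector of independent fair signs, then
\begin{equation}\label{sud}
\E\max_i\langle t_i,\sigma\rangle\ge c\min\{r\sqrt{\log n},\ r^2/\kappa\}.
\end{equation}

The second follows from the Poincar\'e inequality for the exponential law \cite{L}. If $G$ is a function of independent standard exponentials with Euclidean Lipschitz constant $\Lambda$, then
\begin{equation}\label{conc}
\Prob(|G-\E G|\ge z)\le Ce^{-cz/\Lambda}.
\end{equation}

\begin{lemma}\label{spacing}
Condition on $\cF$ and $S$, and suppose that $M_*$ is regular. For large $N$, each of the following holds with conditional probability at least $1-\exp(-N^{1/10})$.
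\begin{itemize}
\item[(a)] A given $M\in\cA$ with $\bar X(M)>1+4\delta$ has $X(M)>1+2\delta$.
\item[(b)] Let $\cC\subset\cA$ be a given family of at least $e^{\delta N/200}$ matchings with $\bar X\le1+4\delta$, any two of which differ in at least $\theta\sqrt\delta N$ couples. Then
\[
\min_{M\in\cC}X(M)\le1+5\delta-c_1\delta^{3/4},
\]
where $c_1>0$ is an absolute constant.
\end{itemize}
\end{lemma}

\begin{proof}
Under the conditioning, the scores of $m$ on $W_m$ are the order statistics of $d_m$ uniform variables, independently for different men. We may therefore represent the $i$-th smallest as
\[
\sqrt N\,\frac{\xi_{m,1}+\dots+\xi_{m,i}}{\xi_{m,1}+\dots+\xi_{m,d_m+1}},
\]
with independent standard exponentials $\xi_{m,j}$. Except with probability $N e^{-cN^{1/4}}$, every denominator equals $(1+O(N^{-1/8}))d_m$. Then, uniformly in $M\in\cA$,
\[
X(M)=(1+o(1))L(M),\qquad L(M)=\frac1N\langle t(M),\xi\rangle ,
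\]
where $t(M)_{m,j}=\gamma_m\mathbf 1\{j\le i_m(M)\}$. Note that $\E L(M)=\bar X(M)$ and $\|t(M)\|_2^2\le2N\bar X(M)$.

(a) By \eqref{conc}, $L(M)\ge(1-\delta)\bar X(M)$ except with probability $Ce^{-c\delta\sqrt N}$. The claim follows because $(1-\delta)(1+4\delta)>1+2\delta$.

(b) Let $\sigma_{m,j}$ be the sign of $\xi_{m,j}-\log2$. These are independent fair signs, and $\E[\xi_{m,j}\mid\sigma]=1+\sigma_{m,j}\log2$. A minimum of linear functions is concave. So Jensen's inequality and the symmetry of $\sigma$ give
\[
\E\min_{\cC}L\le1+4\delta-\frac{\log2}{N}\,\E\max_{M\in\cC}\langle t(M),\sigma\rangle .
\]
If two matchings give $m$ different wives, their vectors differ by $\gamma_m\ge1/5$ in some coordinate $(m,j)$. Hence \eqref{sud} applies with $r^2=\theta\sqrt\delta N/25$, $\kappa=2$ and $\log n\ge\delta N/200$. Both terms of its minimum are at least $c\delta^{3/4}N$, so
\[
\E\min_{\cC}L\le1+4\delta-c_1\delta^{3/4}.
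\]
The function $\min_\cC L$ has Lipschitz constant at most $2/\sqrt N$. Apply \eqref{conc} with $z=\delta/2$.
\end{proof}

By \eqref{mass}, the error probability in Lemma~\ref{spacing} survives a union bound over all $S$-stable reference matchings. Whp, therefore, the lemma's conclusions hold for all regular $S$-stable $M_*$ at once. The only proviso is that, for each $M_*$, the matching $M$ and the family $\cC$ are chosen as functions of $\cF(M_*)$ and $S$. Passing from a conditioned solution to the original ensemble in this way is familiar from random constraint problems \cite{AC}.

\subsection{Many distant proposals}

Fix an ordering of all matchings. For a set $T$ of stranger pairs, let $M_T$ be the first $T$-stable matching in $\cA$ with $|Y-1|\le\delta$, if there is one. Say that $T$ is \emph{good} for $M_*$ if
\begin{itemize}
\item $M_*$ is regular and $T$-stable;
\item $M_T$ exists and $\bar X(M_T)\le1+4\delta$;
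\item $M_T\setminus M_*$ contains at least $\delta N/16$ stranger couples.
\end{itemize}
The good sets and their matchings $M_T$ are determined by $\cF$.

\begin{lemma}\label{good}
Whp $S$ is good for some $M_*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{stable}(b), $J_S$ has stable matchings $M_*$ and $M_1$ whose averages $(\tilde X,Y)$ are $(\frac12,2)+o(1)$ and $(1,1)+o(1)$ respectively. Let $M^+$ give each woman the better of her two partners, and let $M^-$ give her the worse. Both are stable matchings of $J_S$, and in $M^+$ each man gets the worse of his two partners \cite{GI}.

Write $s_\pm=\tilde X(M^\pm)$. The sums of the two averages on each side are unchanged, so Lemma~\ref{stable}(a) gives
\[
s_++s_-=\tfrac32+o(1),\qquad \frac1{s_+}+\frac1{s_-}=3+o(1).
\]
Since $s_+\ge s_-$, it follows that $s_+=1+o(1)$, and so $Y(M^+)=1+o(1)$. By Lemma~\ref{stable}(c), $M_*$ is regular and neither $M_*$ nor $M^+$ has a hidden couple. Since $M^+\in\cA$, the matching $M_S$ exists.

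By Lemma~\ref{stable}(a),
\[
X(M_S)\le\frac{1+o(1)}{q(1-\delta)}\le1+2\delta .
\]
Lemma~\ref{spacing}(a), with the union bound above, gives $\bar X(M_S)\le1+4\delta$ whp.

For the pair $M_S,M_*$ we have $X_0Y_0\le X(M_*)Y(M_S)+o(1)\le0.7$. By Lemma~\ref{cons}(c), these two matchings differ in at least $N/4$ couples. Given $J_S$, the shown pairs are strangers independently, each with probability $\delta/(2q)\ge\delta/2$. By (P1), whp $J_S$ has at most $N^2$ stable matchings. Apply Chernoff's bound to each of the at most $N^4$ ordered pairs of $S$-stable matchings that differ in $N/4$ couples or more. This shows that whp $M_S\setminus M_*$ contains at least $\delta N/16$ stranger couples.
\end{proof}

\begin{lemma}\label{pack}
Whp there is a regular $S$-stable $M_*$ with the following property. Among the matchings $M_T$ with $T$ good, there are at least $e^{\delta N/200}$ of which any two differ in at least $\theta\sqrt\delta N$ couples.
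\end{lemma}

\begin{proof}
Let $Q$ be the conditional law of $S$ given $\cF$ and given that $M_*$ is $S$-stable. Under $Q$, the stranger couples of $M_*$ are shown and the stranger pairs blocking $M_*$ are hidden. Every other stranger pair is hidden independently with probability $1/2$.

Let $\pi(M_*)$ be the $Q$-probability of the good sets. It is determined by $\cF$. By \eqref{mass},
\[
\sum_{M_*}\Prob\bigl(S\text{ is good for }M_*,\ \pi(M_*)<N^{-2}\bigr)
\le N^{-2}\sum_{M_*}\Prob(M_*\text{ is $S$-stable})=o(1).
\]
So, by Lemma~\ref{good}, whp some regular $S$-stable $M_*$ has $\pi(M_*)\ge N^{-2}$. Fix such an $M_*$.

For a good set $T$, let $R_T$ be the set of stranger couples in $M_T\setminus M_*$. These pairs are not in $T$, and $M_*$ is $T$-stable, so none of them blocks $M_*$. Under $Q$ they are therefore hidden independently with probability $1/2$. Say that $T$ \emph{excludes} $T'$ if $|T'\cap R_T|<|R_T|/4$. In particular $T$ excludes itself. By Hoeffding's inequality, the sets excluded by $T$ have $Q$-probability at most
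\[
e^{-|R_T|/8}\le e^{-\delta N/128}.
\]

Choose good sets one after another, each not excluded by an earlier one, for as long as possible. We obtain at least $N^{-2}e^{\delta N/128}\ge e^{\delta N/200}$ of them. If $T'$ is chosen after $T$, then $M_{T'}$ avoids at least $\delta N/64$ stranger couples of $M_T$. Both matchings are socially stable with $|Y-1|\le\delta$, so both have $X\le10$ by Lemma~\ref{one}(b). By Lemma~\ref{cons}(d), they differ in at least $\theta\sqrt\delta N$ couples.
\end{proof}

\subsection{The size of the gain}\label{end}

The property in Lemma~\ref{pack} is an event in $\cF(M_*)$. Whenever it holds, let $\cC$ be the first family that witnesses it, in some fixed ordering of families. Lemma~\ref{spacing}(b), with the union bound over $M_*$, shows that whp some socially stable matching has
\begin{equation}\label{found}
|Y-1|\le\delta,\qquad X\le1+5\delta-c_1\delta^{3/4}.
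\end{equation}
Take $\delta_0$ small in terms of $c_1$. By \eqref{rank}, this matching has energy at most $(1-\frac14c_1\delta^{3/4})\sqrt N$. This proves Theorem~\ref{main} for $\delta\le\delta_0$.

For $\delta>\delta_0$, the left inequality of Theorem~\ref{main} is trivial once $C\ge\delta_0^{-3/4}$. For the right inequality, couple the acquaintances so that the set of strangers grows with $\delta$. Then $\epsilon^{MM}$ is nonincreasing in $\delta$, and the bound at $\delta_0$ gives the claim with a smaller $c$. Theorem~\ref{main} is proved.

It remains to prove Theorem~\ref{struct}(b). An optimal proposal $M'$ has
\[
X'Y'\le\tfrac14(X'+Y')^2\le1-c\delta^{3/4}.
\]
A stable $M$ of energy at most $4\sqrt N$ has $X,Y\le10$, and so $XY=1+o(1)$. Lemma~\ref{cons}(a) then gives $C(\sqrt{\delta\rho}+\delta)\ge c\delta^{3/4}$. For small $\delta_0$ this forces $\rho\ge c\sqrt\delta$. \qed

\section{Market implications}

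An institution may tolerate a few blocking pairs, whoever they are. The same exponent measures what this tolerance is worth.

\begin{theorem}\label{block}
For $0<b\le1/e$, let $\epsilon_b$ be the minimal energy of a matching with at most $bN$ blocking pairs. Whp
\[
1-C\bigl(b\log(1/b)\bigr)^{3/4}\ \le\ \frac{\epsilon_b}{\sqrt N}\ \le\ 1-c\,b^{3/4}.
\]
\end{theorem}

\begin{proof}
For the right inequality take $\delta=\min(b/4,\delta_0)$. By Lemma~\ref{one}(b), the matching in \eqref{found} has at most $bN$ blocking pairs.

For the left inequality take $\delta=b\log(1/b)$, so that $\delta\ge b$. We may assume $\delta\le\delta_0$, since otherwise the bound is trivial for large $C$. Let $\mathcal B$ be the event that the conclusions of Lemmas \ref{stable}(b) and \ref{one}(a) hold, and that some matching with at most $bN$ blocking pairs has $X'+Y'\le3$ and violates the second bound in \eqref{hyp}. This event depends only on the scores.

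On $\mathcal B$, choose such a matching and then draw the acquaintances. With probability at least $\delta^{bN}\ge e^{-\delta N}$, all its blocking pairs are strangers. In that case the event of Lemma~\ref{two} fails, by Section~\ref{limit}. Hence $\Prob(\mathcal B)\le e^{\delta N}e^{-2\delta N}\to0$. Conclude as in Section~\ref{limit}.
\end{proof}

We can now compare matchmaking with self-searching. Suppose that players marry only their acquaintances and reach a matching that no acquainted pair blocks. Hide all strangers in the construction of Section~\ref{hide}, so that $q=p>0$. Lemma~\ref{stable} then shows that the best such outcome has energy $(1+o(1))\sqrt{N/p}$; see \cite{P24} for a detailed study of this model. A small lack of information $\delta$ thus costs self-searching players a fraction of order $\delta$. The same lack of information lets the matchmaker \emph{gain} the much larger fraction $\delta^{3/4}$.

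In particular, the crossover observed in \cite{LZ} is a feature of proposing the Ground State. The optimal matchmaker beats even the best stable matching for every $p<1$. To express the gain in terms of $\alpha$, suppose that each player knows each counterpart independently with probability $\alpha$. If desertion requires mutual knowledge, then $p=\alpha^2$ and the gain has order $(1-\alpha)^{3/4}$. If one player's knowledge is enough, then $p=\alpha(2-\alpha)$ and the gain has order $(1-\alpha)^{3/2}$.

The gain depends on the matchmaker's knowing who is acquainted with whom. A proposal chosen from the lists alone, with $\beta$ blocking pairs, escapes desertion with probability $(1-p)^\beta$. For $p>0$ it can therefore succeed with non-vanishing probability only if $\beta=o(N)$. By Theorem~\ref{block}, its energy is then at least $(1-o(1))\sqrt N$.

Several questions remain open. We have not shown that $\epsilon^{MM}/\sqrt N$ converges, nor identified the constant in front of $(1-p)^{3/4}$. Our proof gives no efficient algorithm for finding the proposal. We also do not know whether the logarithm in Theorem~\ref{block} is necessary.

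\end{document}
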